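\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\allowdisplaybreaks

\title{Rotating black holes, photon pencils, and the two-mass Seiberg--Witten curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider light rays of arbitrary inclination around Kerr--Newman--(anti-)de~Sitter
black holes, allowing an $\omega=-2/3$ Kiselev term. Their radial and polar curves are
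shown to be the two-mass Seiberg--Witten curve of Minahan, Nemeschansky and Warner, of
which static black holes realize only the equal-mass slice. The Carter constant is the
Coulomb modulus, and rotation separates the two masses. We construct a Seiberg--Witten
differential with the correct two-form and with residues linear in the masses; for
Kerr--Newman it is the local angle of the ray times the logarithmic differential of the
isotropic radius. We derive a closed inhomogeneous Gauss--Manin system for the
finite-distance lens map. Finally, we prove that Argyres--Douglas points stay behind the
horizons, and that with rotation they reach a horizon at nonzero Killing energy.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Light rays near a rotating black hole have been described by elliptic integrals ever
since Carter separated the Hamilton--Jacobi equation~\cite{Carter}. The radial and polar
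motions decouple in Mino time~\cite{Mino}, and closed-form solutions can be found
in~\cite{Hackmann,GrallaLupsasca}. Current work on strong deflection includes degenerate
photon spheres~\cite{Sasaki2025,Igata} and extremal rotating black holes~\cite{Feleppa}.

\par A more recent line of research asks how these integrals vary from one ray, or one
black hole, to the next. Sasaki and Suzuki found an inhomogeneous Picard--Fuchs equation
for the Schwarzschild deflection angle~\cite{SasakiSuzuki}. Sasaki extended it to
isomonodromic systems for Reissner--Nordstr\"om and dilaton black
holes~\cite{Sasaki2024,Sasaki2026}. The work closest to ours is that of Blankenship,
Malmendier and Schultz~\cite{BMS}. They showed that the photon curves of
Reissner--Nordstr\"om--de~Sitter spacetime form rational elliptic surfaces of type
$III^*+3I_1$, and identified these with the equal-mass slice of a two-mass curve of
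Minahan, Nemeschansky and Warner (MNW)~\cite{MNW}. They also proved that the
Argyres--Douglas (AD) and ultracold loci meet only at zero energy.

\par All of these Picard--Fuchs results concern static spacetimes. The authors
of~\cite{BMS} pose two problems: the extension to rotating black holes, and an economical
form-level Picard--Fuchs description of the Kiselev term. Moreover, their identification
holds for the curves but not for the Seiberg--Witten geometries, since their differential
has a different two-form from that of MNW and residues that are nonlinear in the mass.
This article settles the two problems and removes the mismatch.

\begin{enumerate}
\item The photon curves of a rotating black hole are the \emph{full two-mass} MNW curve
(Theorem~\ref{thm:MNW}). For a Kerr--Newman ray with energy $E$, angular momentum $L$ and
Carter constant $K$, the Coulomb modulus and the masses are
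\begin{equation}
u=\frac{K}{2E^2(M^2-a^2-Q^2)},\qquad
\cos m_{1,2}=\frac{-M\pm\sqrt{aL/E-a^2}}{\sqrt{M^2-a^2-Q^2}} .
\label{eq:KNdict}
\end{equation}
\item The Mino time, final latitude, azimuth and travel time of a ray satisfy a closed
first-order system with explicit algebraic sources (Theorem~\ref{thm:lens}). It holds at
finite distance, off the equator, and with cosmological and Kiselev terms.
Proposition~\ref{prop:KN} gives the rotating version of the scalar equations
of~\cite{Sasaki2024,BMS}.
\item A one-term differential has exactly the MNW two-form and residues linear in
$m_1,m_2$ (Theorem~\ref{thm:SW}). The special K\"ahler metrics therefore coincide, in the
static case as well. In optical terms the MNW curve is Bouguer's law of refraction
(Proposition~\ref{prop:Bouguer}).
\item AD points cannot lie outside a horizon if $\Lambda\ge0$ or if the Kiselev term is
absent. They lie on a horizon in exactly two cases, the zero-energy case of~\cite{BMS}
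and a finite-energy case that requires rotation (Theorem~\ref{thm:AD}).
\end{enumerate}

\par Our tools are classical. We use the invariant theory of binary
quartics~\cite{Weil,An,Olver} and Kodaira's classification~\cite{Miranda}; the fiber
configurations that occur are all in Persson's list~\cite{Persson}. Differential equations
for \emph{complete} integrals are standard~\cite{Stiller,FedorovPantazi}, and the reading
of a deflection integral as a normal function is due to~\cite{BMS}. For five-dimensional
rank-one theories as rational elliptic surfaces, and for their logarithmic differentials,
see~\cite{MNW,KimYagi,Closset}.

\begin{remark}
Photon spheres also appear as degenerations of four-dimensional $\mathrm{SU}(2)$ curves
in the study of quasinormal modes~\cite{AGH,Bianchi}. Remark~\ref{rmk:twist} explains
that the surface used there is a quadratic twist of the one studied here.
\end{remark}

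\section{From null geodesics to the photon pencil}
\label{sec:pencil}

Put $\mu=\cos\theta$, $\Sigma=r^2+a^2\mu^2$ and $\Xi=1+\Lambda a^2/3$, and assume $M>0$
and $\Xi>0$. The rotating charged metric with cosmological constant $\Lambda$ and Kiselev
parameter $\gamma$ is~\cite{Kiselev,XuWang}
\begin{equation}
\dd s^2=-\frac{\Delta_r}{\Xi^2\Sigma}\bigl(\dd T-a(1-\mu^2)\dd\phi\bigr)^2
+\frac{\Delta_\mu}{\Xi^2\Sigma}\bigl(a\dd T-(r^2+a^2)\dd\phi\bigr)^2
+\Sigma\Bigl(\frac{\dd r^2}{\Delta_r}+\frac{\dd\mu^2}{\Delta_\mu}\Bigr),
\label{eq:metric}
\end{equation}
where
\begin{equation}
\Delta_r=(r^2+a^2)\Bigl(1-\frac{\Lambda r^2}{3}\Bigr)-2Mr+Q^2-\gamma r^3,\qquad
\Delta_\mu=(1-\mu^2)\Bigl(1+\frac{\Lambda a^2\mu^2}{3}\Bigr).
\end{equation}
Here $a$ is the spin; in~\cite{BMS} this letter denotes the Kiselev parameter. For a ray
with $p_T=-E$ and $p_\phi=L$, set
\begin{equation}
P_r=\Xi\bigl(E(r^2+a^2)-aL\bigr),\qquad P_\mu=\Xi\bigl(aE(1-\mu^2)-L\bigr).
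\end{equation}
The null condition separates as
\begin{equation}
\frac{P_r^2}{\Delta_r}-\Delta_rp_r^2=\frac{P_\mu^2}{\Delta_\mu}+\Delta_\mu p_\mu^2=K .
\label{eq:separation}
\end{equation}
We take $K>0$. Let $j\in\{r,\mu\}$, write $x_j$ for the corresponding coordinate, and put
$\varepsilon_r=1$, $\varepsilon_\mu=-1$. In Mino time $\sigma$, Hamilton's equations read
\begin{gather}
y_j^2=F_j(x_j):=\varepsilon_j\bigl(P_j^2-K\Delta_j\bigr),\qquad
y_j:=\frac{\dd x_j}{\dd\sigma},
\label{eq:quartics}\\
\frac{\dd\Theta}{\dd\sigma}=\sum_j\varepsilon_j\frac{G_jP_j}{\Delta_j},\qquad
G_j=\begin{cases}-\partial_LP_j&\text{for }\Theta=\phi,\\
\phantom{-}\partial_EP_j&\text{for }\Theta=T.\end{cases}
\label{eq:Theta}
\end{gather}
Each $G_j$ is a polynomial of degree at most two that does not involve $E,L,K$.

\par For $E\ne0$, introduce
\begin{equation}
c=\frac{aL}{E}-a^2,\qquad P=r^2-c,\qquad t=\frac{\Xi^2E^2}{K}.
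\end{equation}
After division by $K$, the radial equation becomes
\begin{equation}
C_t:\qquad y^2=tP^2-\Delta ,
\label{eq:pencil}
\end{equation}
with $\Delta=\Delta_r$. We call~\eqref{eq:pencil} the \emph{photon pencil}. Varying $t$
means varying $K$ at fixed $E$ and $L$. For $a=0$ we have $P=r^2$, and $x=2M/r$ gives the
family of~\cite{BMS}. For $a\neq0$, direct substitution shows that
\begin{equation}
F_r(ia\mu)\big|_{M=Q=\gamma=0}=-a^2F_\mu(\mu).
\label{eq:polar}
\end{equation}
Thus the polar curve is the radial curve with $M=Q=\gamma=0$, and it suffices to
study~\eqref{eq:pencil}. We regard $P$ and $\Delta$ as binary forms of degrees two and
four, so that zeros at infinity are counted.

\section{The elliptic surfaces and the two-mass curve}
\label{sec:surface}

A quartic $F=a_0x^4+4a_1x^3+6a_2x^2+4a_3x+a_4$ has invariants
\begin{equation}
g_2=a_0a_4-4a_1a_3+3a_2^2,\qquad
g_3=a_0a_2a_4+2a_1a_2a_3-a_2^3-a_0a_3^2-a_1^2a_4,
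\end{equation}
and discriminant $D=g_2^3-27g_3^2$. If $D\ne0$ and $y^2=F(x)$ has a point over the ground
field, then this curve is isomorphic to
\begin{equation}
Y^2=X^3-4g_2X-16g_3,\qquad\text{with}\quad\frac{\dd X}{Y}=\frac{\dd x}{y};
\label{eq:weier}
\end{equation}
see~\cite{Weil,An}. The pencil~\eqref{eq:pencil} has such a point over $\mathbb C(t)$,
because $y^2$ is independent of $t$ at a zero of $P$.

\begin{prop}
\label{prop:fibers}
If $P$ and $\Delta$ have no common zero, then~\eqref{eq:pencil} defines a rational
elliptic surface. The fiber at $t=\infty$ is $I_2^*$ when $P$ has distinct zeros, and
$III^*$ otherwise. The other singular fibers lie over the finite critical values of
$V=\Delta/P^2$. They are of type $I_1,I_2,II,III$ for ramification
$(2,1,1),(2,2),(3,1),(4)$, respectively. At least one $I_1$ occurs, unless the
configuration is $I_2^*+2I_2$, $I_2^*+2II$ or $III^*+III$.
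\end{prop}

\begin{proof}
A multiple zero of $tP^2-\Delta$ is not a zero of $P$. Near it the surface is
$(y/P)^2=t-V$, which is smooth. In the four cases the fiber has one node, two nodes, a
cusp, or two tangent components. This gives the stated types, and in each case the Euler
number equals the ramification of $V$ over that value.

The map $V$ has degree four, so its total ramification is six. The poles contribute two
if $P$ has distinct zeros and three otherwise. Hence $D$ has degree four or three in $t$.
In the first case, choose the coordinate so that $P=x$; then $g_2,g_3$ have degrees two
and three. The orders of $(g_2,g_3,D)$ at infinity are $(2,3,8)$, which is $I_2^*$. In
the second case, take $P=1$; then $\deg g_2=1$ and $\deg g_3\le1$. The orders are
$(3,\ge5,9)$, which is $III^*$. These degree bounds also show that the surface is rational.

If there is no $I_1$, the finite fibers are $2I_2$, $2II$ or $I_2+II$ in the first case,
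and $III$ in the second. For $I_2+II$, the monodromy of $V$ would express a $3$-cycle as
a product of two double transpositions in $S_4$, which is impossible.
\end{proof}

The curve of the non-critical $E_8$ string with two Wilson-line masses
is~\cite[Eq.~(2.6)]{MNW}
\begin{equation}
\sy^2=\sx^3+u^2\sx^2-2u\bigl(u^2+\sx\sin^2m_+\bigr)\bigl(u^2+\sx\sin^2m_-\bigr),
\qquad m_\pm=\tfrac12(m_1\pm m_2).
\label{eq:MNW}
\end{equation}
Its slice $m_1=m_2$ is the $E_7$ curve of~\cite{BMS}, whose modulus is $64u$. Any
$I_1$ fiber of Proposition~\ref{prop:fibers} satisfies the hypothesis of the next theorem.

\begin{theorem}
\label{thm:MNW}
Suppose that $t_*P^2-\Delta$ has two simple zeros and a double zero $r_*$ with
$P(r_*)\neq0$. Let $z$ be a fractional-linear coordinate that sends $r_*$ to $\infty$ and
the simple zeros to $\pm1$. Let $\cos m_1,\cos m_2$ be the values of $z$ at the zeros of
$P$. Then the photon pencil takes the form
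\begin{equation}
w^2=\frac{p(z)^2}{2u}+1-z^2,\qquad p(z)=(z-\cos m_1)(z-\cos m_2),
\label{eq:normal}
\end{equation}
where $u(t-t_*)$ is a nonzero constant and $\dd r/y$ is a constant multiple of $\dd z/w$.
The curve~\eqref{eq:normal} is isomorphic over $\mathbb C(u)$ to the MNW
curve~\eqref{eq:MNW}, with
\begin{equation}
\frac{\dd\sx}{\sy}=-\frac{i}{u}\,\frac{\dd z}{w}.
\label{eq:oneform}
\end{equation}
\end{theorem}

\begin{proof}
In the coordinate $z$, the forms $t_*P^2-\Delta$ and $P$ are nonzero constant multiples
of $1-z^2$ and $p(z)$. Adding $(t-t_*)P^2$ to the first and rescaling $y$ by a constant
gives~\eqref{eq:normal}.

Put $k=1/(2u)$, $\bar z=\frac12(\cos m_1+\cos m_2)$, $e=\frac14(\cos m_1-\cos m_2)^2$ and
$\zeta=z-\bar z$. Then $p=\zeta^2-e$, and the quartic is $f_4\zeta^4+f_2\zeta^2+f_1\zeta+f_0$
with
\[
f_4=k,\qquad f_2=-1-2ke,\qquad f_1=-2\bar z,\qquad f_0=ke^2+1-\bar z^2 .
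\]
Replacing $X$ by $X+f_2/3$ turns the cubic in~\eqref{eq:weier} into
$(X+f_2)(X^2-4f_4f_0)+f_4f_1^2$. After the further replacement of $X$ by $X+2ke$, the
curve is
\begin{align*}
Y^2&=(X-1)\bigl(X^2+4keX-4k(1-\bar z^2)\bigr)+4k\bar z^2\\
&=X^2(X-1)+4k\bigl(1-(1-\bar z^2+e)X+eX^2\bigr).
\end{align*}
The addition formulas give
\[
\sin^2m_++\sin^2m_-=1-\cos m_1\cos m_2=1-\bar z^2+e,\qquad \sin^2m_+\sin^2m_-=e .
\]
Therefore
\[
Y^2=X^2(X-1)+\frac2u\,(1-X\sin^2m_+)(1-X\sin^2m_-).
\]
The substitution $\sx=-u^2X$, $\sy=-iu^3Y$ yields~\eqref{eq:MNW} and~\eqref{eq:oneform}.
\end{proof}

Without the Kiselev term, the node can be taken at $r_*=\infty$, and the dictionary is
explicit.

\begin{prop}
\label{prop:dict}
Let $\gamma=0$, and put
\[
A_2=1-\frac\Lambda3(a^2+2c),\qquad A_0=a^2+Q^2+\frac{\Lambda c^2}{3},\qquad
\delta^2=M^2-A_0A_2 .
\]
If $A_2\delta\ne0$, the radial pencil is the MNW curve with
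\begin{equation}
r=\frac{M+\delta z}{A_2},\qquad
u=\frac{A_2^3}{2\delta^2(t+\Lambda/3)},\qquad
\cos m_{1,2}=\frac{-M\pm A_2\sqrt c}{\delta}.
\label{eq:dict}
\end{equation}
For $a\ne0$ the polar pencil is given by the same formulas with $M=Q=0$, so that its
masses satisfy $\cos m_1=-\cos m_2$.
\end{prop}

\begin{proof}
We have $\Delta_r+\frac\Lambda3P^2=A_2r^2-2Mr+A_0=\delta^2(z^2-1)/A_2$ and
$P=\delta^2p(z)/A_2^2$. Inserting these in~\eqref{eq:pencil} gives~\eqref{eq:normal}.
The last claim follows from~\eqref{eq:polar}.
\end{proof}

For $\Lambda=0$ this is~\eqref{eq:KNdict}. The ratios $M^2/\delta^2$ and $c/\delta^2$
vary independently with $a/M$ and $L/(EM)$. Hence the Kerr metric alone already sweeps
out a Zariski-dense subset of the two-mass family. For $a=0$ we recover $m_1=m_2$ and
$\tan^2m_1=-Q^2/M^2$, as in~\cite{BMS}. Table~\ref{tab:dict} collects the special values,
which can be read off from~\eqref{eq:dict}.

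\begin{table}[ht]
\centering\small
\begin{tabular}{@{}ll@{}}
\toprule
null geodesics & MNW parameters\\
\midrule
principal null rays, $K=0$ & $u=0$\\
weak-field limit, $K/E^2\to\infty$ & $u\to\infty$\\
no rotation, or $L=aE$ & $\cos m_1=\cos m_2$\\
superradiant threshold, $P=0$ on a horizon & $\sin m_1\sin m_2=0$\\
polar motion & $\cos m_1=-\cos m_2$\\
\bottomrule
\end{tabular}
\caption{The dictionary for non-extremal Kerr--Newman spacetime.}
\label{tab:dict}
\end{table}

\begin{remark}
For $\gamma\neq0$ one takes for $r_*$ a suitable critical point of $V$. Since $V$ does
not involve $t$, neither do the masses. The Kiselev term is thus removed by an isomorphism
of \emph{surfaces}. The fiberwise reduction in~\cite{BMS}, in contrast, changes the charge
parameter along the base.
\end{remark}

\begin{remark}
\label{rmk:twist}
Since $F_r=K(tP^2-\Delta_r)$, the surface $y^2=F_r$ over the $K$-line is the quadratic
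twist of~\eqref{eq:pencil} at $t=0,\infty$. If $\Delta_r$ has four simple zeros, the
square of the Hamilton--Jacobi form $y\dd r/\Delta_r$ has four double poles. This is the
classical $\mathrm{SU}(2)$, $N_f=4$ geometry, whose quantization appears in the
quasinormal-mode correspondence~\cite{AGH,Bianchi}.
\end{remark}

\section{Gauss--Manin connection at the level of forms}
\label{sec:GM}

The endpoints of a ray contribute to its differential equations, so we need the
Gauss--Manin connection together with all exact terms. We obtain it for an arbitrary
quartic, which treats the radial curve, the polar curve and the Kiselev term at once.

\par Let $F$ be a binary quartic with $D\ne0$, and let a prime denote $\dd/\dd x$. On
$y^2=F(x)$ define
\begin{equation}
H=\frac{4FF''-3F'^2}{48},\qquad \xi=-\frac HF,\qquad
\omega_1=\frac{\dd x}{y},\qquad\omega_2=\xi\,\frac{\dd x}{y}.
\end{equation}
Hermite's identity~\cite{Weil} states that $(y\xi')^2=4(4\xi^3-g_2\xi-g_3)$.
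Differentiating it gives
\begin{equation}
\dd(y\xi')=(24\xi^2-2g_2)\,\omega_1 .
\label{eq:hermite}
\end{equation}
For a quadratic $v$ and a quartic $N$, we use the transvectants
\begin{equation}
\begin{gathered}
\mathsf Lv=vF'-2v'F,\qquad \mathsf Mv=\tfrac1{24}\bigl(F''v-3F'v'+6Fv''\bigr),\\
\mathsf BN=2F'''N-3F''N'+3F'N''-2FN''' .
\end{gathered}
\end{equation}
They are $\mathrm{SL}_2$-covariant~\cite{Olver}; the first is a quartic and the other two
are quadratics. Write $g_2[N]$, $g_3[N]$, $D[N]$ for derivatives at $F$ in the direction
$N$, and set
\begin{equation}
\alpha_N=\frac{D[N]}{6D},\qquad
\beta_N=\frac{6g_2\,g_3[N]-9g_3\,g_2[N]}{D},\qquad
v_N=-\frac{(g_2^2+36g_3\mathsf M+12g_2\mathsf M^2)\,\mathsf BN}{192\,D}.
\label{eq:abv}
\end{equation}

\begin{prop}
\label{prop:forms}
Every quartic $N$ satisfies
\begin{gather}
N=\mathsf Lv_N+\alpha_NF+\beta_NH,
\label{eq:decomp}\\
\frac{N\dd x}{y^3}=\alpha_N\,\omega_1-\beta_N\,\omega_2-2\dd\Bigl(\frac{v_N}{y}\Bigr).
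\label{eq:reduction}
\end{gather}
If $F$ depends on a parameter and $\partial F=N$, then at fixed $x$ one has
$\partial\omega_1=-\frac12N\dd x/y^3$ and
\begin{equation}
\partial\omega_2=-\frac{g_2\beta_N}{24}\,\omega_1+\frac{\alpha_N}{2}\,\omega_2
+\dd\Bigl(\frac{v_N\xi}{y}+\frac{\beta_N}{16}\,y\xi'\Bigr).
\label{eq:omega2}
\end{equation}
\end{prop}

\begin{proof}
Equation~\eqref{eq:decomp} is covariant and unchanged by rescaling $F$. We may therefore
take $F=x^4+6\kappa x^2+1$, for which
\[
g_2=1+3\kappa^2,\quad g_3=\kappa-\kappa^3,\quad D=(1-9\kappa^2)^2,\quad
H=\kappa(x^4+1)+(1-3\kappa^2)x^2 .
\]
The operator $\mathsf B$ sends $1,x,x^2,x^3,x^4$ to
$48x,\ 12x^2-36\kappa,\ 0,\ 36\kappa x^2-12,\ -48x$. In particular
$\mathsf BF=\mathsf BH=0$. On a basis of quadratics one finds
\[
\begin{array}{c|c|c|c}
v&\mathsf Mv&\mathsf Lv&\mathsf{BL}v\\ \hline
x&-\kappa\,v&2(x^4-1)&-192\,v\\
x^2\pm1&\frac12(\kappa\pm1)\,v&4(\pm1-3\kappa)(x^3\mp x)&-48(1\mp3\kappa)^2\,v
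\end{array}
\]
The operator $g_2^2+36g_3\mathsf M+12g_2\mathsf M^2$ acts by $(1-9\kappa^2)^2$ in the
first row and by $4(1\pm3\kappa)^2$ in the second. Hence $v_{\mathsf Lv}=v$ for all $v$.
The invariants $g_2,g_3$ do not vary in the directions $\mathsf Lv$, so $\alpha$ and
$\beta$ vanish there. Finally,
\[
g_2[F]=2g_2,\quad g_3[F]=3g_3,\qquad g_2[H]=3g_3,\quad g_3[H]=g_2^2/6 ,
\]
so $(\alpha,\beta)$ equals $(1,0)$ on $F$ and $(0,1)$ on $H$. The three quartics
$\mathsf Lv$ together with $F$ and $H$ form a basis, and~\eqref{eq:decomp} follows.
Equation~\eqref{eq:reduction} is then a consequence of $(v/y)'=-\mathsf Lv/(2y^3)$.

By linearity it suffices to check~\eqref{eq:omega2} on the three terms
of~\eqref{eq:decomp}. The variation $N=\mathsf Lv$ is the infinitesimal M\"obius
transformation $v\,\partial_x$. It changes the covariant form $\omega_2$ by its Lie
derivative $\dd(v\xi/y)$. For $N=F$, homogeneity gives $\partial\omega_2=\frac12\omega_2$.
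For $N=H$, the normal form above gives $\partial H=g_2F/6$. Then
$\partial\xi=\xi^2-g_2/6$ and $\partial\omega_1=\frac12\xi\,\omega_1$, so that
\[
\partial\omega_2=\Bigl(\frac32\xi^2-\frac{g_2}{6}\Bigr)\omega_1
=\frac1{16}\dd(y\xi')-\frac{g_2}{24}\,\omega_1
\]
by~\eqref{eq:hermite}.
\end{proof}

On closed cycles the exact terms drop out, and one recovers the classical system
of~\cite{Stiller}, up to the sign convention for the quasi-period.

\section{The lens map as a pair of lifted normal functions}
\label{sec:lens}

\subsection{The closed system at finite distance}

Consider a ray from a source $S$ to a receiver $R$ that stays in $\Delta_r>0$ and avoids
the axis. Assume that $F_r$ and $F_\mu$ have nonzero discriminant and that neither
endpoint is a turning point. The ray traces a chain $\Gamma_j$ on each curve $y_j^2=F_j$,
and
\begin{equation}
\sigma=\int_{\Gamma_r}\omega_1=\int_{\Gamma_\mu}\omega_1 .
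\label{eq:lenseq}
\end{equation}
Each integral lifts the Abel--Jacobi image of $\partial\Gamma_j$. With rotation, the lens
equation is thus the equality of two lifted normal functions on different elliptic curves.

\par We indent $\Gamma_j$ around the branch points and put
$\eta_j=\int_{\Gamma_j}\omega_2$. The side of the indentation is immaterial, because
$\omega_2$ is odd under $y\mapsto-y$ and so has no residue at a branch point. For a
quartic $N$, define
\begin{equation}
\mathcal R_j[N]=\alpha_N\,\sigma-\beta_N\,\eta_j-2\Bigl[\frac{v_N}{y_j}\Bigr]_S^R ,
\end{equation}
where~\eqref{eq:abv} is computed from $F_j$. We hold $r_S,\mu_S,r_R$ fixed. The elapsed
Mino time $\sigma$, the final value $\mu_R$, and the total changes of $\phi$ and $T$ are
then smooth functions of the parameters.

\begin{theorem}
\label{thm:lens}
Let $\partial$ be the derivative with respect to any of $E,L,K,M,Q^2,a,\Lambda,\gamma$,
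and put $N_j=\partial F_j$. Then
\begin{align}
\partial\sigma&=-\tfrac12\,\mathcal R_r[N_r],
\label{eq:sys1}\\
\partial\mu_R&=\tfrac12\,y_\mu|_R\,\bigl(\mathcal R_\mu[N_\mu]-\mathcal R_r[N_r]\bigr),
\label{eq:sys2}\\
\partial\eta_j&=-\frac{g_2\beta_{N_j}}{24}\,\sigma+\frac{\alpha_{N_j}}{2}\,\eta_j
+\Bigl[\frac{v_{N_j}\xi}{y_j}+\frac{\beta_{N_j}}{16}\,y_j\xi'\Bigr]_S^R
+\frac{\xi}{y_j}\Big|_R\,\partial x_{j,R},
\label{eq:sys3}
\end{align}
where $\partial r_R=0$ and the last line is computed from $F_j$. If $\partial$ is one of
$\partial_E,\partial_L,\partial_K$, then for $\Theta=\phi$ and $\Theta=T$,
\begin{equation}
\partial\Theta=\sum_j\mathcal R_j\Bigl[G_j\bigl(\tfrac12P_j\,\partial K-K\,\partial P_j\bigr)\Bigr]
-\frac{G_\mu P_\mu}{\Delta_\mu y_\mu}\Big|_R\,\partial\mu_R .
\label{eq:sys4}
\end{equation}
\end{theorem}

\begin{proof}
The indentation does not change the integrals in~\eqref{eq:lenseq}
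and~\eqref{eq:Theta}, whose integrands are regular at the turning points. For nearby
parameter values the projections of the indented chains can be kept fixed, apart from
the endpoint $\mu_R$. We may therefore differentiate under the integral sign.

By~\eqref{eq:reduction}, $\int_{\Gamma_j}N\dd x/y^3=\mathcal R_j[N]$. Differentiating the
first integral in~\eqref{eq:lenseq} gives~\eqref{eq:sys1}. The second gives
$\partial\sigma=-\frac12\mathcal R_\mu[N_\mu]+\partial\mu_R/y_\mu|_R$, and
hence~\eqref{eq:sys2}. Integrating~\eqref{eq:omega2} gives~\eqref{eq:sys3}.

By~\eqref{eq:Theta}, $\Theta=\sum_j\int_{\Gamma_j}\varepsilon_jG_jP_j\dd x/(\Delta_jy_j)$.
When only $E,L,K$ vary, $G_j$ and $\Delta_j$ are fixed, and~\eqref{eq:quartics} yields
\[
\partial\Bigl(\frac{\varepsilon_jP_j}{y_j}\Bigr)
=\frac{(P_j^2-K\Delta_j)\,\partial P_j-P_j\bigl(P_j\,\partial P_j-\frac12\Delta_j\,\partial K\bigr)}{y_j^3}
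=\frac{\Delta_j\bigl(\frac12P_j\,\partial K-K\,\partial P_j\bigr)}{y_j^3}.
\]
The factor $\Delta_j$ cancels the poles at the horizons and on the axis. What remains has
a numerator of degree at most four, so~\eqref{eq:reduction} applies. Adding the
contribution of the moving endpoint gives~\eqref{eq:sys4}.
\end{proof}

The azimuth and the travel time are integrals of the third kind. By~\eqref{eq:sys4},
their derivatives involve only $\sigma,\eta_r,\eta_\mu$ and algebraic functions of the
endpoints. The same is then true of the Jacobian $\partial(\mu_R,\phi)/\partial(L,K)$,
whose zeros are the critical points of the lens map. For $a=0$ the motion is planar and
the polar curve is not needed. In that case $\sqrt K\sigma$ is the angle swept out by the
ray, and~\eqref{eq:sys1} with the radial part of~\eqref{eq:sys3} is the form-level
Kiselev system asked for in~\cite{BMS}.

\subsection{Scalar equations for Kerr--Newman scattering}

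Let $\Lambda=\gamma=0$ and choose units with $2M=1$. With $s=a^2+Q^2$ and $x=1/r$, the
photon pencil is
\begin{equation}
y^2=q(x)=t(1-cx^2)^2-x^2+x^3-sx^4 .
\label{eq:q}
\end{equation}
A ray that comes from and returns to infinity has Mino time $2\Phi/\sqrt K$, where
$\Phi=\int_0^{x_0}\dd x/\sqrt q$ and $x_0$ is the turning point. Put
$\varrho=(c+s)^2-c$, $h=1+4(c+s)t$, and
\begin{align}
D_0={}&4s-1+2(8s^2-3s+4cs+c-4c^2)\,t-32c\varrho\,t^2,\notag\\
D_1={}&16s-4+(128s^2-144s+27+128cs-24c-16c^2)\,t\notag\\
&+32(8s^3+16cs^2+4c^2s-4c^3+3c^2-9cs)\,t^2-256c^2\varrho\,t^3,\label{eq:D01}\\
n={}&3(1-4s)+4(4c^2+4cs+4s^2-3c)\,t,\notag\\
\alpha={}&\tfrac16\,\partial_t\log(tD_1),\qquad
\beta=-\frac{8D_0}{tD_1},\qquad
g_2=\frac{1+4(c-3s)t+16c^2t^2}{12}.\notag
\end{align}

\begin{prop}
\label{prop:KN}
Let $\mathcal P=\partial_t\log(tD_1/D_0)$ and
$\mathcal Q=\frac12(\partial_t\alpha+\alpha\mathcal P)-\frac14\alpha^2+\frac1{48}g_2\beta^2$.
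Where $tD_0D_1\neq0$,
\begin{equation}
\bigl(\partial_t^2+\mathcal P\,\partial_t+\mathcal Q\bigr)\Phi
=\frac{(4s-1-4\varrho t-t\,\partial_tn)\,D_0+t\,n\,\partial_tD_0}{t^{3/2}D_0D_1}.
\label{eq:PF}
\end{equation}
Moreover, for $\ell\in\{s,c\}$,
\begin{equation}
\bigl(D_0\,\partial_\ell+(6tB_\ell-4th\nu_\ell)\,\partial_t+B_\ell\bigr)\Phi=-2\sqrt t\,\nu_\ell ,
\label{eq:deform}
\end{equation}
with
\[
\nu_s=1-4ct,\quad B_s=t(3-4ch),\qquad
\nu_c=2t(s-c),\quad B_c=t(4sh-1-8ct).
\]
\end{prop}

The proof is given in Appendix~\ref{app:KN}. At $c=0$ the numerator in~\eqref{eq:PF}
reduces to
\[
(4s-1)^2-4s(13s-3)(4s-1)t-8s^3(8s-3)t^2 .
\]
Thus~\eqref{eq:PF} and the $s$-equation in~\eqref{eq:deform} specialize to Eqs.~(3.14)
and~(3.24) of~\cite{Sasaki2024}, which are also the equations of~\cite{BMS}. For generic
$s$ and small $c\ne0$, the discriminant $-tD_1/256$ has four simple zeros. Rotation
therefore splits the fiber $III^*$ into $I_2^*+I_1$, and the generic configuration is
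$I_2^*+4I_1$. The homogeneous system is an isomonodromic deformation with two times $s,c$,
of the geometric kind studied by Doran~\cite{Doran}.

\section{The mass-normalized Seiberg--Witten differential}
\label{sec:SW}

\subsection{Two-form and residues}

MNW require their differential to be a primitive of $\dd u\wedge\dd\sx/\sy$, to have
residues linear in the masses, and to vanish at $u=0$~\cite[\S2]{MNW}. It is necessarily
multivalued, since the curve is periodic in the masses. We pass to the cover $z=\cos\vartheta$
of~\eqref{eq:normal}, that is, to the surface
\[
\widehat{\mathcal S}:\qquad w^2=\frac{p(\cos\vartheta)^2}{2u}+\sin^2\vartheta,\qquad u\ne0,
\]
and define
\begin{equation}
e^{2i\Psi}=\frac{w+\sin\vartheta}{w-\sin\vartheta},\qquad
\lambda=-2\Psi\dd\vartheta,\qquad
\widehat\lambda=\lambda+2\dd(\vartheta\Psi)=2\vartheta\dd\Psi .
\label{eq:lambda}
\end{equation}

\begin{theorem}
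\label{thm:SW}
Assume $\sin m_1\sin m_2\neq0$.
\begin{enumerate}[label=(\roman*)]
\item In the coordinates $(\vartheta,\Psi)$, the MNW curve is
\begin{equation}
(\cos\vartheta-\cos m_1)^2(\cos\vartheta-\cos m_2)^2\sin^2\Psi+2u\sin^2\vartheta=0 .
\label{eq:mirror}
\end{equation}
\item At fixed $\vartheta$ one has $\partial_u\lambda=\dd\sx/\sy$, and hence
$\dd\lambda=\dd\widehat\lambda=\dd u\wedge\dd\sx/\sy$. Away from the zeros of $p$, the
principal branch of $\lambda$ tends to zero as $u\to0$.
\item The form $\widehat\lambda$ is single-valued and meromorphic on $\widehat{\mathcal S}$.
On each smooth fiber its poles are at most simple and lie at
$\vartheta=\vartheta_0$, $w=\pm\sin\vartheta_0$, where
$\vartheta_0\in\{m_1,-m_1,m_2,-m_2\}+2\pi\mathbb Z$. The residues are
\begin{equation}
\operatorname{Res}\widehat\lambda=\pm2i\,\vartheta_0 ,
\label{eq:residues}
\end{equation}
or twice this value if $\cos m_1=\cos m_2$.
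\end{enumerate}
\end{theorem}

\begin{proof}
The definition of $\Psi$ is equivalent to $i\tan\Psi=\sin\vartheta/w$. Hence
$\sin^2\Psi=-\sin^2\vartheta/(w^2-\sin^2\vartheta)$, and
\begin{equation}
(w+\sin\vartheta)(w-\sin\vartheta)=\frac{p^2}{2u}
\label{eq:factor}
\end{equation}
gives (i).

By~\eqref{eq:mirror}, $\sin^2\Psi$ is proportional to $u$ at fixed $\vartheta$. Thus
$u\,\partial_u\Psi=\frac12\tan\Psi$, and
\begin{equation}
u\,\partial_u\lambda=-\tan\Psi\dd\vartheta=\frac{i\sin\vartheta\dd\vartheta}{w}=-i\,\frac{\dd z}{w}.
\label{eq:dlambda}
\end{equation}
Comparison with~\eqref{eq:oneform} proves the identities in (ii). The limit $u\to0$ is
immediate from~\eqref{eq:mirror}.

For (iii), $2i\dd\Psi$ is the logarithmic differential of a meromorphic function, so it is
single-valued with simple poles. By~\eqref{eq:factor}, that function has zeros and poles
only where $p(\cos\vartheta)=0$. At such a point $w=\pm\sin\vartheta_0\ne0$, so
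$\vartheta$ is a local coordinate. Exactly one factor in~\eqref{eq:factor} vanishes, namely
$w\mp\sin\vartheta$. It does so to order two, or to order four if $p$ has a double zero.
In the first case $\dd\Psi$ has residue $\mp2/(2i)=\pm i$, which
gives~\eqref{eq:residues}; in the second case the residue doubles.
\end{proof}

For Reissner--Nordstr\"om the residues are $\pm4i(m+2\pi\mathbb Z)$, whereas the
differential of~\cite{BMS} has residues $\mp4\cos^3m/\sin^5m$. The special K\"ahler metric
is determined by the periods of $\partial_u\lambda$~\cite{Freed}. By (ii), it is exactly
the MNW metric, without the conformal factor proportional to $|u|^{-2}$ found
in~\cite{BMS}. We do not claim that~\eqref{eq:lambda} agrees term by term with the
representative in~\cite[App.~A]{MNW}. The two have the same two-form, up to a constant
normalization, so their difference is closed.

\subsection{The optical meaning of the differential}

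Let $\Lambda=\gamma=0$ and $\delta^2=M^2-a^2-Q^2>0$. Outside the event horizon, write
\begin{equation}
r=M+\delta\cosh\chi=M+\rho+\frac{\delta^2}{4\rho},\qquad\chi=\log\frac{2\rho}{\delta}.
\end{equation}
Thus $\vartheta=i\chi$, and $\rho$ is the isotropic radius (quasi-isotropic if $a\neq0$).
The four squares in~\eqref{eq:metric} define Carter's orthonormal frame.

\begin{prop}
\label{prop:Bouguer}
Along an exterior ray with $E\ne0$, the function $\Psi$ in~\eqref{eq:lambda} is the angle
between the ray and the outward radial direction in Carter's frame. Hence
$\lambda=-2i\,\Psi\dd\log\rho$, and the MNW curve~\eqref{eq:mirror} is the law
\begin{equation}
\frac{|P_r|}{\sqrt{\Delta_r}}\,\sin\Psi=\sqrt K .
\label{eq:Bouguer}
\end{equation}
If the endpoint radii are fixed and are not turning points, then
\begin{equation}
\sqrt K\,\sigma=i\,u\,\partial_u\int_{\Gamma_r}\lambda
=2u\,\partial_u\int_{\Gamma_r}\Psi\dd\log\rho .
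\label{eq:sigmaSW}
\end{equation}
\end{prop}

\begin{proof}
By~\eqref{eq:separation}, the momentum has radial component $y_r/\sqrt{\Sigma\Delta_r}$
and transverse length $\sqrt{K/\Sigma}$ in Carter's frame. The tangent of the angle is
therefore $\sqrt{K\Delta_r}/y_r$. We have $\sqrt{\Delta_r}=\delta\sinh\chi$ and
$y_r=\sqrt K\,\delta\,w$, so this equals $\sinh\chi/w=\tan\Psi$. Using
$y_r^2+K\Delta_r=P_r^2$, we obtain~\eqref{eq:Bouguer}. Finally,
$\sqrt K\,\sigma=\int_{\Gamma_r}\dd z/w$, and~\eqref{eq:sigmaSW} follows by
integrating~\eqref{eq:dlambda} over the indented chain.
\end{proof}

For $a=0$, equation~\eqref{eq:Bouguer} is Bouguer's law $\mathsf n(\rho)\,\rho\sin\Psi=b$
for a spherically symmetric medium~\cite{BornWolf}. Here $b=\sqrt K/|E|$ is the impact
parameter and $\mathsf n\rho=r^2/\sqrt{\Delta_r}$. The finite-distance deflection angle
of~\cite{Ishihara} is the swept angle plus the total change of $\Psi$. It now reads
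\begin{equation}
b\,\partial_b\int_{\Gamma_r}\Psi\dd\log\rho+\int_{\Gamma_r}\dd\Psi .
\end{equation}
The endpoint angles, which are separate data in~\cite{BMS}, are thus boundary values of
the Seiberg--Witten potential itself.

\section{The Argyres--Douglas locus and the horizons}
\label{sec:AD}

A triple zero $r_c$ of $F_r$ is a cusp of the photon curve. If $E\neq0$ and $P(r_c)\ne0$,
the local argument of Proposition~\ref{prop:fibers} shows that it is a fiber of type $II$,
that is, an AD point~\cite{AD}.

\begin{theorem}
\label{thm:AD}
Let $\gamma\ge0$, and assume $\Lambda\ge0$ or $\gamma=0$. If $F_r$ vanishes to order at
least three at $r_c>0$, then the order is exactly three and $\Delta_r>0$ on $[0,r_c)$. In
particular, no horizon has a positive radius smaller than $r_c$. Such a zero lies on a
horizon precisely in the following two cases.
\begin{enumerate}[label=(\roman*)]
\item The horizon is ultracold, $\Delta_r=\Delta_r'=\Delta_r''=0$ at $r_c$, and $E=aL=0$.
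\item The horizon is cold, $\Delta_r=\Delta_r'=0<\Delta_r''$ at $r_c$, with $aE\ne0$ and
\begin{equation}
L=\frac{r_c^2+a^2}{a}\,E,\qquad K=\frac{8\,\Xi^2r_c^2}{\Delta_r''(r_c)}\,E^2 .
\label{eq:cold}
\end{equation}
\end{enumerate}
In case \textup{(ii)}, the constants~\eqref{eq:cold} are carried by rays in $r>r_c$
whenever $8a^2\ge r_c^2\Delta_r''(r_c)$.
\end{theorem}

\begin{proof}
Write $F_r=(r-r_c)^3(l_1r+l_0)$. Since $P_r^2$ is even, the coefficients of $r^4$, $r^3$
and $r$ give
\begin{equation}
l_1=\Xi^2E^2+\frac{K\Lambda}{3},\qquad l_0-3l_1r_c=K\gamma,\qquad
3l_0-l_1r_c=\frac{2MK}{r_c^2}.
\label{eq:vieta}
\end{equation}
If $\Lambda\ge0$, the first equation gives $l_1\ge0$. If $\gamma=0$, the other two give
$l_1=MK/(4r_c^3)>0$. In both cases the third equation gives $l_0>0$. Hence the zero is
exactly triple, $F_r>0$ for $r>r_c$, and $F_r<0$ on $[0,r_c)$. On the latter interval
$K\Delta_r=P_r^2-F_r>0$.

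Now let $\Delta_r(r_c)=0$. The conditions $F_r=F_r'=F_r''=0$ at $r_c$ are equivalent to
\[
P_r(r_c)=0,\qquad\Delta_r'(r_c)=0,\qquad K\Delta_r''(r_c)=2P_r'(r_c)^2=8\,\Xi^2E^2r_c^2 .
\]
These are (i) if $E=0$ and (ii) if $E\neq0$. In case (ii),
$F_\mu(0)=K-\Xi^2E^2r_c^4/a^2$, which is nonnegative exactly under the stated inequality.
Together with $F_r>0$ for $r>r_c$, this gives the rays.
\end{proof}

For $a=0$ only (i) can occur, which is the zero-energy statement of~\cite{BMS}. That
statement is therefore special to static black holes. The hypothesis on $\Lambda$ cannot
be dropped. Take $2M=1$, $a=Q=0$, $\gamma=\frac13$, $\Lambda<-\frac19$ and
$t=-\frac\Lambda3-\frac1{27}$. Then $tP^2-\Delta_r=r(1-r/3)^3$. Hence $\Delta_r$ is
negative for small $r>0$ and positive for $r\ge3$, and the AD point at $r=3$ lies outside
the event horizon.

\begin{prop}
\label{prop:ADKN}
Let $\Lambda=\gamma=0$ and $\tau^3=1-(a^2+Q^2)/M^2$, with $\tau$ real, $\tau\ne0,1$. The
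radial pencil has a type $II$ fiber with real $r_c>0$ exactly for
\begin{equation}
r_c=M(1-\tau),\qquad c=r_c^2(1+2\tau),\qquad \frac{K}{E^2}=\frac{4r_c^3}{M},\qquad
u_{\rm AD}=\frac{2(1-\tau)^3}{\tau^3}.
\label{eq:ADKN}
\end{equation}
For a subextremal black hole with $a\ne0$, these constants belong to a null geodesic if
and only if $Q^2\le\frac34Mr_c$.
\end{prop}

\begin{proof}
By~\eqref{eq:vieta}, $K/E^2=4r_c^3/M$ and $F_r=E^2(r-r_c)^3(r+3r_c)$. The coefficient of
$r^2$ gives $c=3r_c^2-2r_c^3/M$. The constant term then reduces to
$(M-r_c)^3=M(M^2-a^2-Q^2)$. This proves~\eqref{eq:ADKN}, and $P(r_c)=-2\tau r_c^2\ne0$.

If $0<\tau<1$, then $c>0$. The function $F_\mu=K(1-\mu^2)-E^2(c+a^2\mu^2)^2/a^2$ is then
largest at $\mu=0$. The condition $F_\mu(0)\ge0$ reads $4a^2\ge M^2(1+3\tau-4\tau^3)$.
Since $a^2=M^2(1-\tau^3)-Q^2$, it is equivalent to $4Q^2\le3M^2(1-\tau)$.
\end{proof}

The AD point of~\cite{BMS} is the member $c=0$, $\tau=-\frac12$ of this family. There
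$Q^2=\frac98M^2$ for $a=0$, and $64\,u_{\rm AD}=-3456$. It belongs to a naked singularity.
By contrast, \emph{every} subextremal Kerr black hole with $a\neq0$ has an AD point
carried by a null geodesic, namely the known marginally stable spherical photon orbit
inside the inner horizon~\cite{Charbulak}. As $\tau\to0$ the family tends to case (ii) of
Theorem~\ref{thm:AD}. The inequality there becomes $|a|\ge M/2$, the threshold familiar
from extremal Kerr--Newman shadows~\cite{ChenHsiehLee}.

\section{Discussion}
\label{sec:discussion}

Rotation enters the photon pencil by separating the two zeros of $P$. These zeros are the
Wilson lines of the MNW curve, so the second mass, which has no gravitational meaning for
a static black hole, is supplied by the spin. The identification includes the
differential. For Kerr--Newman, the two coordinates in which the MNW two-form is constant
are the local angle of the ray and the logarithm of the isotropic radius.

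Sections~\ref{sec:surface} and~\ref{sec:GM} and Theorem~\ref{thm:SW} rest on the fact
that $P$ is quadratic and $\Delta$ is quartic. They apply unchanged when a NUT charge is
added~\cite{Grenzebach}. The formulas~\eqref{eq:dict} exclude $\delta=0$, where the fiber
chosen as $u=\infty$ is no longer of type $I_1$; Theorem~\ref{thm:MNW} must then be
applied to another node. Our statements concern curves, differentials and periods, and we
assert no dynamical duality between the black hole and the string.

Two extensions remain open. We have differentiated the azimuth and the travel time only
with respect to the conserved quantities; their derivatives with respect to the black-hole
parameters involve separate third-kind integrals at the horizons. It would also be
interesting to know whether a third Wilson line of~\cite{MNW} has a realization in
geodesic motion.

{\small
\begin{thebibliography}{99}
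\bibitem{Carter} B.~Carter, Global structure of the Kerr family of gravitational fields,
Phys. Rev. 174 (1968) 1559.
\bibitem{Mino} Y.~Mino, Perturbative approach to an orbital evolution around a
supermassive black hole, Phys. Rev. D 67 (2003) 084027.
\bibitem{Hackmann} E.~Hackmann, C.~L\"ammerzahl, V.~Kagramanova and J.~Kunz, Analytical
solution of the geodesic equation in Kerr--(anti-)de~Sitter space-times, Phys. Rev. D 81
(2010) 044020.
\bibitem{GrallaLupsasca} S.~E.~Gralla and A.~Lupsasca, Null geodesics of the Kerr
exterior, Phys. Rev. D 101 (2020) 044032.
\bibitem{Sasaki2025} T.~Sasaki, Strong gravitational lensing by a Reissner--Nordstr\"om
naked singularity with a marginally unstable photon sphere, arXiv:2504.00355.
\bibitem{Igata} T.~Igata, T.~Sasaki and N.~Tsukamoto, Strong-deflection expansion of the
deflection angle near a degenerate photon sphere, arXiv:2603.08778.
\bibitem{Feleppa} F.~Feleppa, V.~Bozza and W.~M.~de~Graaf, Gravitational lensing by
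extremal rotating black holes in the strong deflection limit, arXiv:2606.29418.
\bibitem{SasakiSuzuki} T.~Sasaki and H.~Suzuki, Bending of light and inhomogeneous
Picard--Fuchs equation, arXiv:2009.03713.
\bibitem{Sasaki2024} T.~Sasaki, Deflection of light by a Reissner--Nordstr\"om black hole
and Painlev\'e VI equation, arXiv:2311.14278.
\bibitem{Sasaki2026} T.~Sasaki, Strong deflection limit-analysis using Picard--Fuchs
equation in Einstein--Maxwell--Dilaton spacetime, arXiv:2606.12819.
\bibitem{BMS} C.~Blankenship, A.~Malmendier and M.~T.~Schultz, Photon spheres, elliptic
surfaces, and Seiberg--Witten geometry, arXiv:2609.30730.
\bibitem{MNW} J.~A.~Minahan, D.~Nemeschansky and N.~P.~Warner, Investigating the BPS
spectrum of non-critical $E_n$ strings, Nucl. Phys. B 508 (1997) 64, hep-th/9705237.
\bibitem{Weil} A.~Weil, Remarques sur un m\'emoire d'Hermite, Arch. Math. 5 (1954) 197.
\bibitem{An} S.~Y.~An, S.~Y.~Kim, D.~C.~Marshall, S.~H.~Marshall, W.~G.~McCallum and
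A.~R.~Perlis, Jacobians of genus one curves, J. Number Theory 90 (2001) 304.
\bibitem{Olver} P.~J.~Olver, \emph{Classical Invariant Theory}, Cambridge University
Press, 1999.
\bibitem{Miranda} R.~Miranda, \emph{The Basic Theory of Elliptic Surfaces}, ETS, Pisa, 1989.
\bibitem{Persson} U.~Persson, Configurations of Kodaira fibers on rational elliptic
surfaces, Math. Z. 205 (1990) 1.
\bibitem{Stiller} P.~F.~Stiller, Monodromy and invariants of elliptic surfaces, Pacific
J. Math. 92 (1981) 433.
\bibitem{FedorovPantazi} Yu.~Fedorov and C.~Pantazi, The Picard--Fuchs equations for
complete hyperelliptic integrals of even order curves, and the actions of the generalized
Neumann system, arXiv:1205.1676.
\bibitem{KimYagi} S.-S.~Kim and F.~Yagi, 5d $E_n$ Seiberg--Witten curve via toric-like
diagram, arXiv:1411.7903.
\bibitem{Closset} C.~Closset and H.~Magureanu, The $U$-plane of rank-one 4d
$\mathcal N=2$ KK theories, arXiv:2107.03509.
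\bibitem{AGH} G.~Aminov, A.~Grassi and Y.~Hatsuda, Black hole quasinormal modes and
Seiberg--Witten theory, arXiv:2006.06111.
\bibitem{Bianchi} M.~Bianchi, D.~Consoli, A.~Grillo and J.~F.~Morales, QNMs of branes,
BHs and fuzzballs from quantum SW geometries, arXiv:2105.04245; More on the SW-QNM
correspondence, arXiv:2109.09804.
\bibitem{Kiselev} V.~V.~Kiselev, Quintessence and black holes, Class. Quantum Grav. 20
(2003) 1187.
\bibitem{XuWang} Z.~Xu and J.~Wang, Kerr--Newman--AdS black hole in quintessential dark
energy, Phys. Rev. D 95 (2017) 064015.
\bibitem{Doran} C.~F.~Doran, Algebraic and geometric isomonodromic deformations,
J. Differential Geom. 59 (2001) 33.
\bibitem{Freed} D.~S.~Freed, Special K\"ahler manifolds, Commun. Math. Phys. 203 (1999) 31.
\bibitem{BornWolf} M.~Born and E.~Wolf, \emph{Principles of Optics}, 7th ed., Cambridge
University Press, 1999, \S3.2.
\bibitem{Ishihara} A.~Ishihara, Y.~Suzuki, T.~Ono, T.~Kitamura and H.~Asada,
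Gravitational bending angle of light for finite distance and the Gauss--Bonnet theorem,
Phys. Rev. D 94 (2016) 084015.
\bibitem{AD} P.~C.~Argyres and M.~R.~Douglas, New phenomena in SU(3) supersymmetric gauge
theory, Nucl. Phys. B 448 (1995) 93.
\bibitem{Charbulak} D.~Charbul\'ak and Z.~Stuchl\'{\i}k, Spherical photon orbits in the
field of Kerr naked singularities, arXiv:1811.02648.
\bibitem{ChenHsiehLee} B.-R.~Chen, T.~Hsieh and D.-S.~Lee, Null geodesics in extremal
Kerr--Newman black holes, Phys. Rev. D 111 (2025) 024058.
\bibitem{Grenzebach} A.~Grenzebach, V.~Perlick and C.~L\"ammerzahl, Photon regions and
shadows of Kerr--Newman--NUT black holes with a cosmological constant, Phys. Rev. D 89
(2014) 124004.
\end{thebibliography}
}

\appendix
\section{Derivation of the Kerr--Newman equations}
\label{app:KN}

We prove Proposition~\ref{prop:KN}. Write $q=t+f_2x^2+x^3+f_4x^4$, with $f_2=-(1+2ct)$
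and $f_4=c^2t-s$. For $v=v_0+v_1x+v_2x^2$,
\begin{equation}
\mathsf Lv=-2tv_1+(2f_2v_0-4tv_2)x+3v_0x^2+(4f_4v_0+v_1-2f_2v_2)x^3+(2f_4v_1-v_2)x^4 .
\label{eq:Lv}
\end{equation}
The function $\Phi$ is half the integral of $\omega_1$ along the chain that runs from
$(0,\sqrt t)$ around $x_0$ to $(0,-\sqrt t)$. Consequently, an exact form $\dd f$ with $f$
odd in $y$ contributes $-f(0,\sqrt t)$.

\subsection{The deformation equations}

For $\ell\in\{s,c\}$, put
\[
v^{(\ell)}=2t\nu_\ell+2(h\nu_\ell-B_\ell)\,x+f_2\nu_\ell\,x^2 .
\]
Comparing the five coefficients by means of~\eqref{eq:Lv}, and using $h=f_2^2-4f_4t$, one
finds
\[
D_0\,\partial_\ell q+(6tB_\ell-4th\nu_\ell)\,\partial_tq=\mathsf Lv^{(\ell)}+2B_\ell\,q .
\]
Multiply by $-\dd x/(2y^3)$. The result says that the operator in~\eqref{eq:deform} sends
$\omega_1$ to $\dd(v^{(\ell)}/y)$. Integration gives $-v^{(\ell)}(0)/\sqrt t=-2\sqrt t\,\nu_\ell$.

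\subsection{The second-order equation}

A dot denotes $\partial_t$. The invariant $g_2$ of $q$ is given in~\eqref{eq:D01}, and
\[
432\,g_3=2+(72s+12c-27)t+48c(3s-c)t^2-128c^3t^3 .
\]
Expanding, we obtain
\[
D=-\frac{tD_1}{256},\qquad 6g_2\dot g_3-9g_3\dot g_2=\frac{D_0}{32}.
\]
Hence the functions $\alpha,\beta$ in~\eqref{eq:D01} are $\alpha_N,\beta_N$ for
$N=\dot q=(1-cx^2)^2$. The Hessian begins
\[
H=\frac{f_2t}{6}+\frac t2\,x+\Bigl(f_4t-\frac{f_2^2}{12}\Bigr)x^2+\cdots,
\]
so $\xi(0)=(1+2ct)/6$ and $\xi'(0)=-\frac12$. The coefficient of $x^2$
in~\eqref{eq:decomp} is
\[
-2c=3v_N(0)+\alpha f_2+\beta\Bigl(f_4t-\frac{f_2^2}{12}\Bigr),
\]
which gives $v_N(0)=n/D_1$. Let $\eta$ be half the integral of $\omega_2$ along the same
chain. Proposition~\ref{prop:forms} yields
\[
\dot\Phi=-\frac\alpha2\,\Phi+\frac\beta2\,\eta-b_1,\qquad
\dot\eta=-\frac{g_2\beta}{24}\,\Phi+\frac\alpha2\,\eta-b_2,
\]
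where
\[
b_1=\frac{n}{\sqrt t\,D_1},\qquad b_2=\frac{1+2ct}{6}\,b_1-\frac{\beta\sqrt t}{32}.
\]
Since $\mathcal P=-\dot\beta/\beta$, eliminating $\eta$ gives
\begin{align*}
\ddot\Phi+\mathcal P\dot\Phi+\mathcal Q\Phi
&=\Bigl(\frac\alpha2-\mathcal P\Bigr)b_1-\dot b_1-\frac\beta2\,b_2\\
&=\frac1{t^{3/2}D_1}\biggl(\frac{tn\dot D_0}{D_0}-t\dot n-\frac{5n}{12}
+\frac{n\bigl(t\dot D_1+8(1+2ct)D_0\bigr)+12D_0^2}{12D_1}\biggr).
\end{align*}
The last numerator factors as
\[
n\bigl(t\dot D_1+8(1+2ct)D_0\bigr)+12D_0^2=D_1\bigl(5n+12(4s-1)-48\varrho t\bigr),
\]
as one checks by expanding both sides. Substituting this factorization
gives~\eqref{eq:PF}.\qed

\end{document}
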